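\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\C}{{\cal C}^{(2k)}_3}
\newcommand{\B}{{\cal B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short solution of a hypergraph Tur\'an problem of Frankl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanded triangle $\C$ is the $2k$-uniform hypergraph whose edges are the
pairwise unions of three disjoint $k$-sets. Frankl conjectured, and Keevash and
Sudakov proved for large $n$, that a largest $\C$-free hypergraph on $n$
vertices consists of all $2k$-sets that meet both sides of some bipartition in an
odd number of vertices. We give a short self-contained proof of this theorem,
including the case of equality, which works for all $n\geq(20k)^6$.

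We find the bipartition by a linearity test, and then compare the hypergraph with
the construction in a single count. The argument does not need the graph
stability theorem, the Kruskal--Katona theorem or Krawtchouk polynomials.
\end{abstract}

\section{Introduction}

For a uniform hypergraph $\cal F$, the Tur\'an number $ex(n,{\cal F})$ is the
largest size of an $\cal F$-free hypergraph of the same uniformity on $n$
vertices. Once the edges have more than two vertices, this number is known exactly
for rather few $\cal F$, and the proofs are often long (see the survey \cite{K}).
In this paper we show that one of these exact results has a short elementary
proof.

The {\em expanded triangle} $\C$ has edges $P_1\cup P_2$, $P_1\cup P_3$ and
$P_2\cup P_3$, where $P_1,P_2,P_3$ are pairwise disjoint $k$-sets. For a partition
$V=V_1\cup V_2$, let $\B(V_1,V_2)$ consist of the $2k$-sets that meet $V_1$, and
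hence also $V_2$, in an odd number of vertices. This hypergraph is $\C$-free, as
the three numbers $|(P_i\cup P_j)\cap V_1|$ have an even sum. Let $b_{2k}(n)$ be
the largest size of $\B(V_1,V_2)$ over all partitions of an $n$-set, and write
$\B^{(2k)}_n$ for any such hypergraph of this size. Frankl \cite{Fr} showed that
$ex(n,\C)=\big(\frac12+o(1)\big)\binom{n}{2k}$ and conjectured that the
construction is optimal. Keevash and Sudakov \cite{KS} proved the following
theorem for sufficiently large $n$, without stating a threshold.

\begin{theo}
\label{main}
Let $k\geq1$ and $n\geq(20k)^6$. Every $\C$-free $2k$-uniform hypergraph on $n$
vertices has at most $b_{2k}(n)$ edges, and the only ones attaining this bound are
the hypergraphs $\B^{(2k)}_n$.
\end{theo}

The proof in \cite{KS}, which is the only earlier one that we know of, has two
stages. The first finds an approximately correct partition. It applies the
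Simonovits stability theorem \cite{S} to a graph whose vertices are $k$-sets, and
uses the Kruskal--Katona theorem to pass from a colouring of $k$-sets to a
colouring of vertices. The second stage removes the errors. It controls degrees to
within $O(n^{k-1/2})$ by estimating Krawtchouk polynomials, and then runs a case
analysis and a descent from $k$-sets to single vertices.

We keep the two stages, but replace the argument in each. In the first, an
algebraic identity shows that for almost all $k$-sets $P,Q,R$ an even number of
$P\cup Q$, $P\cup R$, $Q\cup R$ are edges, even when one vertex of $P$ is
prescribed. This yields a partition that is nearly correct at {\em every} vertex.
In the second, we observe that each edge outside the construction contains two
$k$-sets which share exactly one vertex and which both lie in many missing edges.
It follows at once that the missing edges outnumber the extra ones. The only
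estimate on $b_{2k}(n)$ that we use is $b_{2k}(n)\geq\frac12\binom{n}{2k}$.

Several ingredients come from earlier work. The triangle-free graph on $k$-sets,
which is implicit in Lemma \ref{test}, was used by Sidorenko \cite{Si} and in
\cite{KS}, and the observation behind Claim \ref{split} is also in \cite{KS}.
Lemma \ref{degree} is Zykov's symmetrisation \cite{Z}, and Lemma \ref{test} is a
triangle count in the manner of Goodman \cite{G}. The parity condition above is
the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, in the form for sets of
a fixed size studied by David, Dinur, Goldenberg, Kindler and Shinkar
\cite{DDGKS}; we need a version that holds at each vertex, and prove it directly.
Finally, weighing extra edges against missing edges is a standard way to finish a
stability argument (see, e.g., \cite{P}).

The next section contains the whole proof, and the last section has some
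concluding remarks.

\section{Proof of Frankl's conjecture}

Throughout this section $n\geq(20k)^6$, and $H$ is a $\C$-free $2k$-uniform
hypergraph on an $n$-set $V$ with as many edges as possible. It suffices to show
that $H=\B(V_1,V_2)$ for some partition of $V$. We set
$$\epsilon=\frac{2k}{\sqrt n}\leq\frac{1}{4000k^2}
\qquad\mbox{and}\qquad \eta=\frac{1}{200k},$$
so that $18k\epsilon\leq\eta$.

Tuples of vertices are ordered and may have repeated entries, and juxtaposition
denotes concatenation. The letters $A$, $X$, $W$ denote tuples of lengths $k-1$,
$2k-1$, $2k$ respectively, and $P,Q,R$ denote tuples of length $k$. Inside a
probability or an expectation, the entries of these tuples are independent uniform
elements of $V$ unless we have fixed them. Define a symmetric function
$f:V^{2k}\to\{-1,1\}$ by putting $f(W)=-1$ if the entries of $W$ are distinct and
form an edge of $H$, and $f(W)=1$ otherwise.

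\subsection{Degrees in an extremal hypergraph}

We first show that no vertex has degree much below half of the possible maximum.

\begin{lemma}
\label{degree}
$\E f(vX)\leq\epsilon^2$ for every vertex $v$.
\end{lemma}

\noindent{\bf Proof.}\
Write $d(v)$ for the degree of $v$, and let
$p(v)=\PP\big(f(vX)=-1\big)=(2k-1)!\,d(v)/n^{2k-1}$. Taking the construction on a
uniformly random partition shows that $e(H)\geq\frac12\binom{n}{2k}$. A random
$2k$-tuple has a repeated entry with probability at most $2k^2/n$, so by averaging
some vertex $u$ has $p(u)\geq\frac12-k^2/n$.

Given $v\neq u$, delete all edges containing $v$, and then add $(e-u)\cup v$ for
each remaining edge $e$ containing $u$. No edge now contains both $u$ and $v$.
Any two vertices of $\C$ lie in a common edge, so a copy of $\C$ in the new
hypergraph uses at most one of $u,v$. Replacing $v$ by $u$ if necessary would give
a copy in $H$, so there is no such copy. The maximality of $H$ now gives
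$d(v)\geq d(u)-\binom{n-2}{2k-2}$, whence $p(v)\geq p(u)-(2k-1)/n$. As
$2k-1\leq k^2$, every vertex $v$ satisfies
$\E f(vX)=1-2p(v)\leq4k^2/n=\epsilon^2$. \hfill$\Box$

\subsection{A stability result for $\C$}

The following lemma says that $f$ passes the linearity test at every vertex.

\begin{lemma}
\label{test}
$\PP\big(f(vAQ)f(vAR)\neq f(QR)\big)\leq2\epsilon$ for every vertex $v$.
\end{lemma}

\noindent{\bf Proof.}\
For any $P,Q,R$, the numbers $x=f(PQ)$, $y=f(PR)$ and $z=f(QR)$ cannot all be
$-1$, since $H$ is $\C$-free. Thus $(1-x)(1-y)(1-z)=0$, that is,
\begin{equation}
\label{identity}
1-xyz=x+y+z-xy-xz-yz.
\end{equation}
Let $m(Q)=\E_R\,f(QR)$. First take $P,Q,R$ to be random. Each of $x,y,z$ has mean
at most $\epsilon^2$ by Lemma \ref{degree}, and each of $xy,xz,yz$ has mean
$\E\,m(Q)^2$. The left side of (\ref{identity}) is non-negative, so
$\E\,m(Q)^2\leq\epsilon^2$, and therefore $\E|m(Q)|\leq\epsilon$.

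Now take $P=vA$. Each of $x,y,z$ still has mean at most $\epsilon^2$. Moreover
$\E\,xy=\E\,m(vA)^2\geq0$ and
$\E\,yz=\E\,xz=\E\big(f(vAQ)m(Q)\big)\geq-\epsilon$. Hence (\ref{identity}) gives
$2\,\PP(xyz=-1)\leq3\epsilon^2+2\epsilon\leq4\epsilon$. \hfill$\Box$

\vspace{0.15cm}
We extend any function $c:V\to\{-1,1\}$ to tuples by multiplying its values on the
entries. Our stability result is that $f$ is close to such a product at every
vertex.

\begin{theo}
\label{stability}
There is a function $c:V\to\{-1,1\}$ such that
$\PP\big(f(vX)\neq c(vX)\big)\leq\eta$ for every vertex $v$.
\end{theo}

\noindent{\bf Proof.}\
Fix a vertex $u$, and for each vertex $v$ consider the symmetric function
$g_v(X)=f(uX)f(vX)$. We start by showing that $g_v$ is nearly constant. By Lemma
\ref{test} for $u$ and for $v$, with probability at least $1-4\epsilon$ we have
$$f(uAQ)f(uAR)=f(QR)=f(vAQ)f(vAR),$$
and so $g_v(AQ)=g_v(AR)$. By symmetry, resampling any prescribed $k$ entries of a
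random $X$ changes $g_v(X)$ with probability at most $4\epsilon$. Resample the
first $k$ entries and then the last $k$ entries. The resulting tuple $X'$ is
independent of $X$, and $\PP\big(g_v(X)\neq g_v(X')\big)\leq8\epsilon$. Fixing the
best value of $X'$, we obtain a sign $c(v)$ with
$\PP\big(g_v(X)\neq c(v)\big)\leq8\epsilon$. This defines $c$.

Put $\phi(W)=f(W)c(W)$. Whenever $g_v(X)=c(v)$ we have $\phi(vX)=f(uX)c(X)$, and
the last expression does not depend on $v$. Therefore
\begin{equation}
\label{swap}
\PP\big(\phi(vX)\neq\phi(wX)\big)\leq16\epsilon
\qquad\mbox{for all vertices $v$ and $w$.}
\end{equation}
Now fix $v$ and let $P=vA$. Transform $PR$ into $QR$ by replacing the entries of
$P$ with those of $Q$ one at a time, starting with $v$. At each step the $2k-1$
unchanged entries form a uniformly random tuple, independent of the two vertices
being exchanged. So (\ref{swap}) applies to each step, and
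$\PP\big(\phi(PR)\neq\phi(QR)\big)\leq16k\epsilon$. On the other hand,
$c(PQ)c(PR)c(QR)=1$ always, so Lemma \ref{test} shows that
$\phi(PQ)\phi(PR)\phi(QR)=1$ except with probability at most $2\epsilon$. Thus
$\phi(vAQ)=1$ except with probability at most $16k\epsilon+2\epsilon\leq\eta$, as
required. \hfill$\Box$

\subsection{The Tur\'an number of $\C$}

It remains to show that the partition defined by $c$ is exactly correct.

\vspace{0.1cm}
\noindent{\bf Proof of Theorem \ref{main}.}\
Take $c$ from Theorem \ref{stability} and let $\B=\B\big(c^{-1}(-1),c^{-1}(1)\big)$.
A tuple $W$ with distinct entries forms an edge of $\B$ exactly when $c(W)=-1$.
Call such a tuple {\em bad} if it forms an edge of $H\setminus\B$, and
{\em missing} if it forms an edge of $\B\setminus H$. Note that $f(W)\neq c(W)$ for
any missing $W$.

Call a $k$-tuple $P$ {\em heavy} if $\PP_R(PR\mbox{ is missing})\geq1/5$. This
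property does not depend on the order of the entries. Let $\beta$ be the
probability that a random $k$-tuple is heavy. The definition and Theorem
\ref{stability} give
\begin{equation}
\label{heavy}
\PP(W\mbox{ is missing})\geq\beta/5
\qquad\mbox{and}\qquad
\PP(vA\mbox{ is heavy})\leq5\eta\ \mbox{ for every vertex $v$.}
\end{equation}

\begin{claim}
\label{split}
If $PQ$ is bad, then at least one of $P$ and $Q$ is heavy.
\end{claim}

\noindent{\bf Proof.}\
By Theorem \ref{stability} and Lemma \ref{degree},
$$\big(\E\,c(R)\big)^2=\E\,c(W)\leq\E f(W)+2\eta\leq\epsilon^2+2\eta<1/64,$$
so $c(R)$ takes each sign with probability at least $7/16$. The probability that
$R$ repeats an entry or meets the fixed tuple $PQ$ is at most
$\big(\binom k2+2k^2\big)/n\leq\epsilon^2$. Also $c(P)=c(Q)$, as $PQ$ is bad.
Hence, with probability at least $7/16-\epsilon^2>2/5$, the entries of $PQR$ are
distinct and $c(PR)=c(QR)=-1$. For any such $R$, both $PR$ and $QR$ form edges of
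$\B$. One of them is missing, since otherwise they would form a copy of $\C$ in
$H$ together with $PQ$. The claim follows. \hfill$\Box$

\vspace{0.15cm}
For $W=w_1\cdots w_{2k}$, consider the $2k$ cyclic intervals
$I_j=w_{j+1}\cdots w_{j+k}$, where all indices are taken modulo $2k$.

\begin{claim}
\label{cycle}
If $W$ is bad, then there is $j$ such that $I_j$ and $I_{j+k+1}$ are both heavy.
\end{claim}

\noindent{\bf Proof.}\
Each $I_jI_{j+k}$ is a rearrangement of $W$, so by Claim \ref{split} one of $I_j$
and $I_{j+k}$ is heavy. Suppose that the claim fails. If $I_j$ is heavy, then
$I_{j+k+1}$ is not, and so $I_{j+1}$ is heavy. Since some interval is heavy, it
follows that they all are, which is a contradiction. \hfill$\Box$

\vspace{0.15cm}
Now let $W$ be random and fix $j$. The intervals $I_j$ and
$I_{j+k+1}=w_{j+k+2}\cdots w_{j+2k}w_{j+1}$ share only the position $j+1$. Thus,
given $I_j$, the second interval consists of one fixed vertex and $k-1$
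independent random vertices. By (\ref{heavy}), both intervals are heavy with
probability at most $\beta\cdot5\eta$. Summing over $j$, and using Claim
\ref{cycle} and (\ref{heavy}), we get
$$\PP(W\mbox{ is bad})\leq2k\cdot\beta\cdot5\eta=\frac{\beta}{20}
\leq\frac14\,\PP(W\mbox{ is missing}).$$
Every $2k$-set corresponds to $(2k)!$ tuples, so
$|H\setminus\B|\leq\frac14|\B\setminus H|$. But $\B$ is $\C$-free and $H$ is as
large as possible, so $|H\setminus\B|\geq|\B\setminus H|$. Both differences are
therefore empty. Hence $H=\B$, and by maximality $H$ is a hypergraph
$\B^{(2k)}_n$. \hfill$\Box$

\section{Concluding remarks}

Hou, Li, Liu, Yuan and Zhang \cite{HLLYZ} noted that $\C$ is not degree-stable:
for $k\geq2$, a nearly optimal minimum degree does not force a $\C$-free hypergraph
to lie inside some $\B(V_1,V_2)$. The count in Section 2.3 avoids this obstacle,
as it only shows that each bad edge costs at least four missing ones.

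The argument of Section 2.2 also recovers the stability theorem of \cite{KS}, with
a linear dependence between the errors. Suppose only that $H$ is $\C$-free and
$\E f(W)\leq\delta$. By (\ref{identity}), the test in Lemma \ref{test} fails with
probability at most $3\delta/2$ when $v$ is random. Choose a vertex $u$ that is no
worse than average. The proof of Theorem \ref{stability}, averaged over $v$ and
$w$, then goes through with $3\delta/2$ in place of $2\epsilon$, and gives
$\PP\big(f(W)\neq c(W)\big)\leq14k\delta$.

We have not considered the separate results of \cite{KS} on expansions of larger
complete graphs, nor tried to optimise the threshold $(20k)^6$. Our proof needs a
random $2k$-tuple to have distinct entries with high probability, so in this form
it cannot reach $n$ of order less than $k^2$. It would be interesting to know
whether Theorem \ref{main} holds for all $n\geq Ck$, with an absolute constant $C$.

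\begin{thebibliography}{99}

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld,
Self-testing/correcting with applications to numerical problems,
{\em J. Comput. System Sci.} 47 (1993), 549--595.

\bibitem{DDGKS} R. David, I. Dinur, E. Goldenberg, G. Kindler and I. Shinkar,
Direct sum testing, {\em SIAM J. Comput.} 46 (2017), 1336--1369.

\bibitem{Fr} P. Frankl, Asymptotic solution of a Tur\'an-type problem,
{\em Graphs and Combinatorics} 6 (1990), 223--227.

\bibitem{G} A. W. Goodman, On sets of acquaintances and strangers at any party,
{\em Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{HLLYZ} J. Hou, H. Li, X. Liu, L.-T. Yuan and Y. Zhang,
A step towards a general density Corr\'adi--Hajnal theorem, arXiv:2302.09849.

\bibitem{K} P. Keevash, Hypergraph Tur\'an problems, in: {\em Surveys in
Combinatorics 2011}, London Math. Soc. Lecture Note Ser. 392, Cambridge Univ.
Press, 2011, 83--139.

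\bibitem{KS} P. Keevash and B. Sudakov, On a hypergraph Tur\'an problem of Frankl,
{\em Combinatorica} 25 (2005), 673--706; arXiv:math/0211179.

\bibitem{P} O. Pikhurko, Exact computation of the hypergraph Tur\'an function for
expanded complete 2-graphs, {\em J. Combin. Theory Ser. B} 103 (2013), 220--225.

\bibitem{Si} A. Sidorenko, An analytic approach to extremal problems for graphs
and hypergraphs, in: {\em Extremal Problems for Finite Sets}, Bolyai Soc. Math.
Stud. 3, Budapest, 1994, 423--455.

\bibitem{S} M. Simonovits, A method for solving extremal problems in graph theory,
stability problems, in: {\em Theory of Graphs (Proc. Colloq. Tihany, 1966)},
Academic Press, New York, 1968, 279--319.

\bibitem{Z} A. A. Zykov, On some properties of linear complexes (in Russian),
{\em Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}
\end{document}
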